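\documentclass[12pt]{amsart}

\usepackage{fullpage, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\lU}{\mathsf{U}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\lH}{\mathsf{H}}
\newcommand{\lV}{\mathsf{V}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}

\title{Skew Schur functions detect compositions of shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma$ be made by joining connected shapes $W$, $O$, $W$ along single edges, with $W$ possibly empty. We prove that every shape with the same Schur function as a composition $\beta\circ\gamma$ is itself a composition, with factors having the same Schur functions as $\beta$ and $\gamma$. The classification conjectured by McNamara and van Willigenburg follows for all shapes built in this way from factors that their Schur functions determine up to rotation.
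\end{abstract}

\section{Introduction}

Different skew shapes can have the same Schur function, and it is an open problem to say exactly when this happens. Billera, Thomas and van Willigenburg solved the problem for ribbons \cite{BTvW}. Building on \cite{RSvW}, McNamara and van Willigenburg defined a composition $\beta\circ\gamma$ of shapes and conjectured a general answer \cite[Conjecture 5.7]{MvW}. According to their conjecture, two connected shapes have the same Schur function exactly when they are iterated compositions that differ by rotating some of the factors. The number of shapes sharing a Schur function is then a power of $2$.

One direction of the conjecture is now known. Rotating factors was shown to preserve the Schur function in \cite{MvW}, under an extra hypothesis. Yeats obtained further cases from the cocommutativity of the Hopf algebra of symmetric functions \cite{Y}, and Olson-Harris proved the general case \cite[Theorem 5.3.9]{OH}.

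The other direction says that there are no further equalities, and much less is known about it. Besides ribbons, the equalities have been classified for partition shapes \cite{vW}, for multiplicity-free skew Schur functions \cite{G}, and for shapes that differ from a ribbon by a single $2\times m$ or $m\times 2$ block \cite{JL}. The main obstacle is that the Jacobi--Trudi expansion of a thick shape has cancellations, while that of a ribbon has none.

This paper proves a result in the second direction with no restriction on the number or thickness of the thick parts. Let $\beta$, $W$ and $O$ be any connected shapes, with $W$ allowed to be empty, and let $\gamma$ consist of $W$, $O$, $W$ joined along single edges. We show that a shape with the Schur function of $\beta\circ\gamma$ must have the form $\beta'\circ\gamma'$, where $\beta'$ has the Schur function of $\beta$ and $\gamma'$ that of $\gamma$ (Theorem~\ref{main thm}). We also show that a centrally symmetric shape shares its Schur function with no other shape (Proposition~\ref{symmetric}). Together with earlier results, this confirms the conjectured description and count for all iterated compositions of this kind whose factors are partition shapes, irreducible ribbons or centrally symmetric shapes (Corollary~\ref{main cor}).

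The full conjecture is not proved here. What remains is described in Section~\ref{sec discussion}.

\section{Preliminaries and composition of shapes}

See \cite{St} for background on symmetric functions. A \textbf{shape} is a skew Young diagram up to translation. We write $s_w$ for the Schur function of the shape $w$, and $w\sim w'$ when $s_w=s_{w'}$. The rotation of $w$ by 180 degrees is $w^*$ and its transpose is $w^t$. We always have $w\sim w^*$, and $w\sim w'$ implies $w^t\sim w'^t$. Call $w$ \textbf{rigid} if it is equivalent only to $w$ and $w^*$.

The Schur function of a connected shape is irreducible in $\mathbb Z[h_1,h_2,\ldots]$ \cite{BRvW}. In particular a shape equivalent to a connected shape is connected. From now on all shapes are connected, and nonempty unless stated otherwise.

We use a standard encoding of the two boundary paths. Write $w=\lambda/\mu$ with $\ell$ rows and $\mu_\ell=0$, and put
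\[
A=\{\lambda_i-i+\ell\},\qquad B=\{\mu_i-i+\ell\}\qquad(1\le i\le \ell).
\]
These are subsets of $[0,N]$, where $N$ is the number of diagonals of $w$. The \textbf{height}
\[
\hgt(j)=|B\cap[0,j]|-|A\cap[0,j]|
\]
is the number of boxes on diagonal $j+1$. Thus $\hgt(j)\ge1$ for $0\le j<N$ and $\hgt(N)=0$, and each pair $(A,B)$ with these properties comes from one shape. The Jacobi--Trudi identity reads
\[
s_w=\det(h_{a-b})_{a\in A,\,b\in B}.
\]
Rotation replaces $(A,B)$ by $(N-B,N-A)$.

The \textbf{word} of $w$ has a letter at each position $j\in[0,N]$. The letter is $\lU$ if $j\in B\setminus A$, $\lD$ if $j\in A\setminus B$, $\lV$ if $j$ is in both sets, and $\lH$ if $j$ is in neither. Positions carrying $\lH$ or $\lV$ are \textbf{flat}. The \textbf{depth} of a flat or $\lU$ position $v$ is $\hgt(v)-1$.

Cut the interval $[1,N-1]$ after every $j$ with $\hgt(j)=1$. The pieces are the \textbf{atoms} of $w$. An atom is either a single flat position or a \textbf{block}, which carries the word of a smaller shape.

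\begin{definition}
Let $W$ and $O$ be shapes with words $\lU\mathbf a\lD$ and $\lU\mathbf b\lD$. The \textbf{simple} shape $\gamma=W\rightarrow O\rightarrow W$ is the shape with word $\lU\mathbf a\lH\mathbf b\lH\mathbf a\lD$. We also allow $W$ to be empty, and then $\gamma=O$. Let $m$ be the number of diagonals of $W$, and $p+m$ that of $\gamma$, so that $0\le m<p$.
\end{definition}

Geometrically, each of the three pieces begins with a box immediately east of the last box of the previous piece. Every shape is simple, with $W$ empty.

Residues are always taken modulo $p$. The residues $0$ and $m$, and the positions having them, are \textbf{special}. The others are \textbf{ordinary}. Let $A^\circ$ and $B^\circ$ be the sets of ordinary residues in $[0,p-1]$ that lie in the sets $A$ and $B$ of $\gamma$.

\begin{definition}
Let $\beta$ be a shape with $n$ diagonals and sets $A_\beta,B_\beta$, and let $\gamma$ be simple. The \textbf{composition} $\beta\circ\gamma$ is the shape with $N=np+m$ diagonals and
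\begin{align*}
A&=\{j\in[0,N] : j\bmod p\in A^\circ\}\cup(pA_\beta+m),\\
B&=\{j\in[0,N] : j\bmod p\in B^\circ\}\cup pB_\beta .
\end{align*}
\end{definition}

To see that this is a shape, put $\tau(r)=|B^\circ\cap[0,r]|-|A^\circ\cap[0,r]|$ for $0\le r<p$. Then $\tau\ge0$ and $\tau(m)=\tau(p-1)=0$, and
\begin{equation}\label{heights}
\hgt(ip+r)=\tau(r)+\hgt_\beta(i)+[r<m\text{ and }i\in A_\beta],
\end{equation}
where a bracketed condition has value $1$ or $0$. For example, if $\beta=(2,2)/(1)$ and $W=O=(1)$, then $\beta\circ\gamma=(6,5)/(3)$, with word $\lU\lH\lH\lH\lU\lD\lH\lD$.

This is the composition of \cite[Definition 3.11]{MvW}, specialized to simple $\gamma$. There, a row of $\beta$ on diagonals $b+1,\ldots,a$ contributes the part of the infinite amalgamation of $\gamma$ on diagonals $bp+1,\ldots,ap+m$. Consecutive rows give pieces displaced by one step along the diagonals, and tracing the two boundaries of the union gives the sets above. Only the description by $A$ and $B$ is used below.

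The transpose of a simple shape has the form $W\uparrow O\uparrow W$. For such a $\gamma$ set $\beta\circ\gamma=(\beta^t\circ\gamma^t)^t$, which agrees with the convention of \cite{Y}. Theorem~\ref{main thm} carries over to these compositions by transposing.

\begin{definition}
Let $1\le p\le N$. A shape with $N$ diagonals is \textbf{$p$-periodic} if for $0\le j\le N-p$
\begin{itemize}
\item $j\in B$ if and only if $j+p\in B$, unless $p$ divides $j$, and
\item $j\in A$ if and only if $j+p\in A$, unless $p$ divides $N-j$.
\end{itemize}
\end{definition}

This property is preserved by rotation.

\begin{lemma}\label{periodic}
A shape is $p$-periodic if and only if it equals $\beta\circ\gamma$ for a simple $\gamma$ with parameter $p$. The shape and $p$ determine $\beta$, $W$ and $O$.
\end{lemma}

\begin{proof}
Compositions are clearly $p$-periodic. Conversely let $w$ be $p$-periodic and write $N=np+m$ with $0\le m<p$. If $m\ne0$, then $A$ misses the residue $0$ and $B$ misses the residue $m$, because $0\notin A$ and $N\notin B$. Let $A^\circ$ and $B^\circ$ be the ordinary residues occurring in $A$ and $B$, and define $\tau$ as above. Counting the first $p$ and the last $p$ positions gives
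\[
\hgt(p-1)=1+\tau(p-1)-[m\in A],\qquad \hgt(N-p)=1-\tau(p-1)-[np\in B].
\]
Both heights are positive, so $\tau(p-1)=0$, $m\notin A$ and $np\notin B$. Hence $\tau(r)=\hgt(r)-1\ge0$ for $r<p$.

Put $B_\beta=\{i: ip\in B\}$ and $A_\beta=\{i: ip+m\in A\}$, so that \eqref{heights} holds. For $i<n$ we get $\hgt_\beta(i)=\hgt(ip+p-1)\ge1$. Moreover $\hgt_\beta(n)=\hgt_\beta(n-1)-1\ge0$, and $0=\hgt(N)=\tau(m)+\hgt_\beta(n)$. So $\hgt_\beta(n)=\tau(m)=0$, and $\tau(m-1)=0$ if $m>0$. Thus $\beta$ is a shape, and the letters in positions $1,\ldots,m-1$ and $m+1,\ldots,p-1$ are the words $\mathbf a$ and $\mathbf b$ of a simple shape.
\end{proof}

\section{The reduced Schur function}

It is convenient to treat $h_0$ as an indeterminate. Let $K=\QQ(h_0,h_1,\ldots)$ and $h=\sum_{i\ge0}h_iz^i$. For a series $x$ in $z$ we write $x_j$ or $[z^j]x$ for the coefficient of $z^j$, which is $0$ for $j<0$.

The \textbf{core matrix} of $w$ is $(h_{a-b})$ with $a\in A\setminus\{N\}$ and $b\in B\setminus\{0\}$. It is block triangular according to the atoms. Its determinant $C_w$ is the product of the Jacobi--Trudi determinants of the blocks and a power of $h_0$, so $C_w\neq0$. Hence there is a unique polynomial $f=f^w$ such that
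\[
f_0=1,\qquad f_j=0\ \text{ for } j\notin B,\qquad (hf)_a=0\ \text{ for } a\in A\setminus\{N\}.
\]
By triangularity, the coefficients of $f$ up to the end $e$ of an atom involve only $h_0,\ldots,h_e$. Put $g=g^w=f^{w^*}$. The \textbf{reduced Schur function} of $w$ is
\[
\rho_w=(hf)_N=\pm\det(h_{a-b})_{a\in A,\,b\in B}\big/C_w .
\]
It equals $h_N$ plus a function of $h_0,\ldots,h_{N-1}$. It is homogeneous of degree $1$, and of weight $N$ when $h_i$ has weight $i$. Similarly $f_j$ has degree $0$ and weight $j$.

\begin{lemma}\label{gradient}
We have $\rho_w=[z^N]hfg=\rho_{w^*}$, and for $0\le j\le N$
\begin{equation}\label{grad eq}
\frac{\partial\rho_w}{\partial h_j}=[z^{N-j}]fg=\sum_{\substack{a\in A,\ b\in B\\ a-b=j}}f_b\,g_{N-a}.
\end{equation}
Moreover $w\sim w'$ if and only if $\rho_w=\rho_{w'}$. In that case the two shapes have the same number $N$ of diagonals, and $f^wg^w\equiv f^{w'}g^{w'}\pmod{z^{N+1}}$.
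\end{lemma}

\begin{proof}
Since $g$ is supported on $N-A$, we have $[z^N]hfg=\sum_{a\in A}(hf)_ag_{N-a}=\rho_w$. This expression is symmetric in $f$ and $g$. A derivative of $f$ is supported on $B\setminus\{0\}$, and $hg$ has no terms in the degrees $N-b$ with $b\in B\setminus\{0\}$. So derivatives of $f$, and likewise of $g$, do not contribute to the derivative of $[z^N]hfg$. This gives \eqref{grad eq}.

At $h_0=1$ we have $s_w=\pm C_w\rho_w$, where $h_N$ is the last variable occurring and $\pm C_w$ is its coefficient. So $s_w$ determines $N$ and, by homogeneity, $\rho_w$. Conversely, if $\rho_w=\rho_{w'}$ then $s_wC_{w'}=\pm s_{w'}C_w$. Irreducibility gives $s_w=\pm s_{w'}$, and the sign is $+$ because both functions have nonnegative coefficients. The congruence follows from \eqref{grad eq}.
\end{proof}

Call a shape \textbf{plain} if its word has no $\lV$. Let $\overline w$ be the plain shape obtained from $w$ by changing every $\lV$ to $\lH$. Put $\eps=1/h_0$ and $\eta=h-h_0$, and let $c_v$ be $1$ if $w$ has a $\lV$ at $v$ and $0$ otherwise. The conditions on $f=f^w$ become
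\begin{equation}\label{system}
f_v=-\eps c_v(\eta f)_v\quad(v\text{ flat}),\qquad f_a=(\eta f)_a=0\quad(a<N\text{ carrying }\lD).
\end{equation}
At $\eps=0$ this is the invertible system belonging to $\overline w$. So $f$ is a power series in $\eps$ with constant term $f^{\overline w}$. Write $\tilde f=\eta f^{\overline w}$ and $\tilde g=\eta g^{\overline w}$. For flat $v$ we then have
\begin{equation}\label{first order}
f_v=-\eps c_v\tilde f_v+O(\eps^2),\qquad g_{N-v}=-\eps c_v\tilde g_{N-v}+O(\eps^2).
\end{equation}

For $N\ge2$, let $\widehat w$ be the shape with $N-1$ diagonals and sets $\big((A\setminus B)-1,\ B\setminus A\big)$. It is a shape because its height at $j$ is $\min(\hgt(j),\hgt(j+1))$. It determines $\overline w$, and its construction commutes with rotation. The operation is a version of the familiar deletion of peaks from a lattice path, and it drives our inductions.

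\begin{lemma}\label{descent}
If $w\sim w'$ then $\overline w\sim\overline{w'}$ and $\widehat w\sim\widehat{w'}$.
\end{lemma}

\begin{proof}
The value of $\rho_w=(\eta f)_N$ at $\eps=0$ is $\rho_{\overline w}$. This in turn is $\rho_{\widehat w}$ with each $h_i$ replaced by $h_{i+1}$.
\end{proof}

The next lemma is what prevents cancellation. Order monomials lexicographically, with later variables dominant. The leading term of a rational function is the quotient of the leading terms of its numerator and denominator. Declaring a function positive when its leading coefficient is positive makes $\QQ(h_1,h_2,\ldots)$ an ordered field.

\begin{lemma}\label{signs}
Let $u$ be plain. Put $y_v=\tilde f_v$ if $v$ is flat and $y_v=f_v$ if $v$ carries $\lU$. Let $v>0$ be such a position, of depth $d$, in the atom $[q,e]$.
\begin{enumerate}
\item We have $y_v=\kappa h_e+(\text{a function of }h_1,\ldots,h_{e-1})$, where $\kappa$ involves only $h_1,\ldots,h_{e-q}$.
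\item The leading term of $y_v$ is $(-1)^d$ times a Laurent monomial with exactly $d$ variables in its denominator. So $y_v$ and $\kappa$ have sign $(-1)^d$, and two such quantities $y_v$, even for different shapes, never sum to zero.
\item The $\tilde f_v$ with $v$ flat are algebraically independent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=0$ then $v=e$, and (1) and (2) hold with $\kappa=1$. Otherwise the atom is a block $\alpha$. Let $u_1$ be the shape whose word is that of $u$ up to position $e$, with the $\lU$ at $q$ changed to $\lH$. Then
\[
f\equiv f^{u_1}-\frac{\rho_{u_1}}{\rho_\alpha}\,z^qf^\alpha\pmod{z^{e+1}},
\]
because the right side satisfies the defining conditions up to the end of the atom. The variable $h_e$ enters $y_v$ only through $\rho_{u_1}=h_e+\cdots$. So (1) holds with $\kappa=-y^\alpha_{v-q}/\rho_\alpha$, where $y^\alpha_0=1$. The leading term of $\rho_\alpha$ is $h_{e-q}$, and $y^\alpha_{v-q}$ involves only earlier variables. Part (2) follows by induction on $d$.

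For (3), consider the coefficients $f_b$ with $b\in B\setminus\{0\}$ and $\tilde f_j$ with $0<j<N$, $j\notin A$. There are $N-1$ of them. They generate $\QQ(h_1,\ldots,h_{N-1})$, since $\eta=\tilde f/f$, and so they are algebraically independent.
\end{proof}

Now let $\gamma$ be simple. Put $t=z^p$ and $S=K[[t]]$. The core matrices of the compositions $(j)\circ\gamma$, with $(j)$ a row, are invertible. So there is a unique series $\Phi$ with constant term $1$ whose other terms have residues in $B^\circ$, and such that $h\Phi$ has no terms with residues in $A^\circ$. Write the part of $h\Phi$ of residue $m$ as $z^mX$, where $X=\sum_jX_jt^j$. For a shape $\beta$ we write $f^\beta(X)$ and $\rho_\beta(X)$ for the results of substituting $X_j$ for $h_j$ and $t$ for $z$.

The formula for $\rho_{\beta\circ\gamma}$ below is a form of the determinantal identity behind the main theorem of \cite{MvW}.

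\begin{lemma}\label{bloch}
Let $w=\beta\circ\gamma$ have $N$ diagonals.
\begin{enumerate}
\item We have $X_j=\rho_{(j)\circ\gamma}$ for $j\ge1$, and $X_0=\rho_W$, or $X_0=h_0$ if $W$ is empty. In particular $X_j$ is $h_{jp+m}$ plus a function of earlier variables, and $\gamma^*$ gives the same series $X$.
\item We have $f^w\equiv\Phi\, f^\beta(X)\pmod{z^{N+1}}$ and $\rho_w=\rho_\beta(X)$.
\item Suppose that, below degree $N$, the series $x$ has only terms with residues in $B^\circ\cup\{0\}$ and $hx$ has no terms with residues in $A^\circ$. Then $x\in\Phi S$ modulo $z^N$.
\item If $R\in S$ is invertible, then replacing $h$ by $Rh$ fixes $\Phi$ and replaces $X$ by $RX$.
\end{enumerate}
\end{lemma}

\begin{proof}
The truncations of $\Phi$ are the polynomials $f^W$ and $f^{(j)\circ\gamma}$, which gives (1). The $X_j$ are therefore algebraically independent, and the substitutions make sense.

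The series $\Phi f^\beta(X)$ is supported on $B$ up to degree $N$. Its product with $h$ has no terms with residues in $A^\circ$, and the part of residue $m$ is $z^mXf^\beta(X)$. This gives (2).

For (3), subtract an element of $\Phi S$ to remove the terms of residue $0$. What remains is killed by the core matrix of $(n)\circ\gamma$, so it vanishes. Part (4) holds because multiplication by $R$ preserves residues.
\end{proof}

\section{Results}

The main step is to show that being $p$-periodic depends only on the Schur function (Proposition~\ref{period prop}). The proof is an induction along $w\mapsto\widehat w$. The inductive hypothesis locates the letters $\lU$ and $\lD$, and it remains to locate the letters $\lV$. For this we find expressions that vanish by periodicity and to which all misplaced letters contribute with the same sign.

In the next three lemmas, $w$ is $p$-periodic with $N=np+m>p$ diagonals, $0\le m<p$, $w'\sim w$, and $\widehat{w'}$ is assumed to be $p$-periodic.

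\begin{lemma}\label{plain periodic}
The shape $\overline{w'}$ is $p$-periodic.
\end{lemma}

\begin{proof}
Let $A,B,f,g$ belong to $\overline{w'}$. The periodicity of $\widehat{w'}$ gives all the required conditions except the one on $B$ at $j=N-p$ and the one on $A$ at $j=0$. If $m=0$ these two are not required. So let $m\ne0$. We must show that $N-p\notin B$ and $p\notin A$.

In $\overline w$ no $\lU$ has the same residue as a $\lD$. By Lemmas~\ref{gradient} and~\ref{descent}, it follows that $[z^{N-p}]fg=0$.

Suppose $b\in B$ and $b+p\in A$, and recall that $A$ and $B$ are disjoint. If $p\nmid b$ and $b+p<N$, the known conditions give $b+p\in B$. If $p\mid b$ and $b>0$, they give $b\in A$. So $b=0$ or $b=N-p$, and
\[
0=[z^{N-p}]fg=[p\in A]\,g_{N-p}+[N-p\in B]\,f_{N-p}.
\]
By Lemma~\ref{signs}(2), neither term can be present.
\end{proof}

So in $w'$ each ordinary residue carries only $\lU$, only $\lD$, or only flat letters. From now on $c_v$ refers to $w'$.

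\begin{lemma}\label{m nonzero}
If $m\neq0$ then $w'$ is $p$-periodic.
\end{lemma}

\begin{proof}
Let $f,g,\tilde f,\tilde g$ belong to $w'$. In $w'$, positions of residue $0$ are flat or carry $\lU$, and positions of residue $m$ are flat or carry $\lD$.

First we show that no special position of $w'$ carries $\lV$. In $w$, if $b\in B$ and $a\in A$ have the same residue then both carry $\lV$. By \eqref{grad eq} and \eqref{first order}, we get $[z^{N-jp}]fg=O(\eps^2)$ for $j\geq 1$. Suppose $w'$ has a $\lV$ at $jp$ or at $N-jp$, and take the largest such $j$. By maximality, the only pairs at distance $jp$ that contribute to \eqref{grad eq} at order $\eps$ are $(0,jp)$ and $(N-jp,N)$. The coefficient of $\eps$ is therefore
\[
-c_{jp}\,\tilde g_{N-jp}-c_{N-jp}\,\tilde f_{N-jp}.
\]
This is nonzero by Lemma~\ref{signs}(2), a contradiction.

It remains to show that $c_v=c_{v-p}$ for ordinary flat $v>p$. Consider the derivation
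\[
\mathcal D=\frac{\partial}{\partial h_p}-t\,\frac{\partial}{\partial h_0},
\]
which satisfies $\mathcal Dh=0$. Since $h\,\mathcal Df^w=\mathcal D(hf^w)$, the series $\mathcal Df^w$ satisfies the hypothesis of Lemma~\ref{bloch}(3) for $w$. So does $f^w$. Hence $\mathcal Df^w/f^w\in S$ modulo $z^N$, and the same holds for $g^w$. By Lemma~\ref{gradient},
\begin{equation}\label{in S}
\frac{\mathcal Df}{f}+\frac{\mathcal Dg}{g}\in S\pmod{z^N}.
\end{equation}

We compute the lowest order in $\eps$ of $\mathcal Df$. As $\partial/\partial h_0=-\eps^2\,\partial/\partial\eps$, we have $\partial f/\partial h_0=O(\eps^2)$, and for flat $v$
\[
\partial f_v/\partial h_0=\eps^2c_v\tilde f_v+O(\eps^3).
\]
Now differentiate \eqref{system} with respect to $h_p$. The inhomogeneous term at a $\lD$ position $a$ is $f_{a-p}$, which is zero by the first part of the proof. At a flat position $v$ it is $-\eps c_vf_{v-p}=\eps^2c_vc_{v-p}\tilde f_{v-p}+O(\eps^3)$. So $\partial f/\partial h_p=O(\eps^2)$, and for flat $v$
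\[
\partial f_v/\partial h_p=\eps^2c_vc_{v-p}\tilde f_{v-p}+O(\eps^3).
\]
Thus $\mathcal Df=\eps^2\xi+O(\eps^3)$, where for ordinary flat $v$
\[
\xi_v=-c_{v-p}(1-c_v)\,\tilde f_{v-p}.
\]
Also $\xi$ vanishes at positions of residue $m$, and $\xi_a=(\eta\xi)_a=0$ at ordinary $\lD$ positions $a$.

Call an ordinary flat $v$ a \textbf{drop} if $c_{v-p}=1$ and $c_v=0$. Write $\overline{w'}=\beta'\circ\gamma'$, and let $\Phi$ and $X$ belong to $\gamma'$. For the rest of the proof, atoms and depths are those of $(n)\circ\gamma'$. Subtract from $\xi$ an element of $\Phi S$ to obtain a series $x$ with no terms of residue $0$. This changes neither the coefficients at ordinary flat positions nor the conditions at ordinary $\lD$ positions.

If there are no drops, then $x\equiv0\pmod{z^N}$ by triangularity. Otherwise let $[q,e]$ be the first atom containing a drop. Then $q$ is ordinary and $x$ vanishes below degree $q$. If the atom is a single position, then
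\begin{equation}\label{lead one}
x_q=-\tilde f_{q-p}.
\end{equation}
If it is a block $\alpha$, then $[z^e](\eta x)g^\alpha=0$, since $\eta x$ vanishes at the $\lD$ positions of $\alpha$. Writing this as $[z^e]\,x\,\tilde g^\alpha=0$ gives
\begin{equation}\label{lead two}
x_q=\frac1{\rho_\alpha}\sum_{\text{drops }v\in[q,e]}\tilde f_{v-p}\;\tilde g^\alpha_{e-v}.
\end{equation}

We claim that $x_q$ is negative for a suitable order on $\QQ(h_1,\ldots,h_N)$. By Lemma~\ref{bloch}(1), this field is freely generated by $X_1,\ldots,X_n$ together with the $h_i$ for $i\notin\{p+m,2p+m,\ldots,N\}$. Order it lexicographically, listing the $X_j$ first and then these $h_i$ by increasing $i$, with later generators dominant. On $\QQ(h_1,\ldots,h_{p-1})$ this is the order of Lemma~\ref{signs}. So $\rho_\alpha>0$, and $\tilde g^\alpha_{e-v}$ has sign $(-1)^{d-1}$, where $d$ is the depth of $v$.

Put $\psi=\eta\Phi$ and $v'=v-p$, which also has depth $d$. By Lemma~\ref{bloch}(2),
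\[
\tilde f_{v'}=\psi_{v'}+\sum_{i\ge1}f^{\beta'}_i(X)\,\psi_{v'-ip}.
\]
Let the atom of $v'$ end at $e'$. This position is ordinary, so $h_{e'}$ is one of our generators. By Lemma~\ref{signs}, $\psi_{v'}$ is $\kappa h_{e'}$ plus a function of earlier generators, where $\kappa\in\QQ(h_1,\ldots,h_{p-1})$ involves only earlier generators and has sign $(-1)^d$. The terms with $i\geq1$ occur only when $e'>p$. They then involve only earlier generators, because $X_0\in\QQ(h_1,\ldots,h_m)$. So $\tilde f_{v'}$ has sign $(-1)^d$, and \eqref{lead one} and \eqref{lead two} are negative, as claimed.

Since $f^{\overline{w'}}\in\Phi S$ modulo $z^N$, we have shown the following. If $w'$ has no drops, then the coefficient of $\eps^2$ in $\mathcal Df/f$ lies in $S$ modulo $z^N$. If $w'$ has a drop, then the first nonzero term of that coefficient whose degree is not divisible by $p$ is negative, and has degree less than $N$. The same applies to $w'^*$ and $\mathcal Dg/g$, in the same order, because $\gamma'^*$ gives the same $X$. Negative terms cannot cancel in \eqref{in S}. Hence neither $w'$ nor $w'^*$ has a drop, which means that $c_v=c_{v-p}$ for all ordinary flat $v>p$.
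\end{proof}

When $m=0$ the special positions may carry any letters, and a different expansion is needed.

\begin{lemma}\label{m zero}
If $m=0$ then $w'$ is $p$-periodic.
\end{lemma}

\begin{proof}
Write $h=k+\sigma\zeta$, where $k=\sum_jh_{jp}t^j$ collects the terms of residue $0$ and $\sigma$ is a parameter scaling the others. We expand $\rho_w$ in $\sigma$, in a way that applies equally to $w'$.

Let $\mathcal V$ be the set of ordinary positions of $w$ carrying $\lV$. Changing these letters to $\lH$ gives a $p$-periodic shape $w_0=\beta\circ\gamma_0$ with $\gamma_0$ plain. The series $\Phi$ of $\gamma_0$ depends only on $\zeta$, since $k\Phi$ has no terms with residues in $A^\circ$. Put $\psi=\zeta\Phi$, and let $\psi^*$ be the corresponding series for $\gamma_0^*$. Then $X=k+\sigma L$, where $L$ is the part of $\psi$ of residue $0$. Replacing $\zeta$ by $R\zeta$, for invertible $R\in S$, multiplies each of $\psi$, $\psi^*$ and $L$ by $R$.

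Let $A_0,B_0$ be the sets of $w_0$. For $v\in\mathcal V$, let $f^{(v)}$ be $z^v$ plus the combination of the $z^b$, $b\in B_0\setminus\{0\}$, for which $hf^{(v)}$ vanishes on $A_0\setminus\{N\}$. Then $f^w=f^{w_0}+\sum_{v\in\mathcal V}y_vf^{(v)}$, where the $y_v$ are determined by the vanishing of $hf^w$ on $\mathcal V$. Also
\[
(hf^{(v)})_N=[z^N]\,hf^{(v)}g^{w_0}=(hg^{w_0})_{N-v}.
\]

An entry of $h$ is $O(\sigma)$ unless its degree has residue $0$. After its ordinary rows are divided by $\sigma$, the core matrix of $w_0$ is block triangular and invertible at $\sigma=0$. Hence $f^{(v)}=O(1)$, and $(hf^{(v)})_{v'}=(kz^v)_{v'}+O(\sigma)$ for $v'\in\mathcal V$. By Lemma~\ref{bloch}(2), we have $(hf^{w_0})_v=\sigma\big(f^\beta(k)\psi\big)_v+O(\sigma^2)$ for $v\in\mathcal V$, and similarly for $g^{w_0}$. For a series $x$, let $G(x)$ be the polynomial supported on $\mathcal V$ such that $kG(x)$ agrees with $x$ on $\mathcal V$. Then
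\begin{equation}\label{sigma expansion}
\rho_w=\rho_\beta(k+\sigma L)-\sigma^2\,[z^N]\,g^\beta(k)\,\psi^*\,G\big(f^\beta(k)\psi\big)+O(\sigma^3).
\end{equation}
By Lemma~\ref{plain periodic} the same formula holds for $w'$, with data $\beta'$ and $L'$.

Compare the two expansions. Order $\sigma^0$ gives $\beta\sim\beta'$, so $f^\beta g^\beta\equiv f^{\beta'}g^{\beta'}\pmod{t^{n+1}}$. Order $\sigma^1$ gives $[t^n]f^\beta(k)g^\beta(k)(L-L')=0$. This remains true after multiplying $L-L'$ by any invertible $R$, so $L\equiv L'\pmod{t^{n+1}}$. The first terms of \eqref{sigma expansion} for $w$ and $w'$ therefore agree, and so do the displayed coefficients of $\sigma^2$.

For $w$ the set $\mathcal V$ consists of whole residue classes, on which $G$ is division by $k$. So its coefficient has the form $[z^N]f^\beta(k)g^\beta(k)\,Q/k$, where $Q$ is the product of $\psi^*$ with the part of $\psi$ on those classes. The series $Q$ does not involve $k$, and it is multiplied by $R^2$ when $\zeta$ is multiplied by $R$.

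From now on $\psi$, $\psi^*$ and $G$ belong to $w'$, and we write $f=f^{\beta'}(k)=\sum f_jt^j$ and $g=g^{\beta'}(k)=\sum g_jt^j$. We have shown that for every invertible $R\in S$
\begin{equation}\label{key}
[z^N]\,Rg\,\psi^*\,G(Rf\psi)=[z^N]\,R^2fg\,Q/k .
\end{equation}
Put $Q_j=[z^{N-jp}]Q$, and for rational numbers $x_v$ put
\[
\Lambda_j(x_v)=\sum_v x_v\,\psi_v\,\psi^*_{N-jp-v},
\]
summed over the ordinary flat $v<N-jp$. Apply Lemma~\ref{signs}(2) to the composition of a row with the plain inner factor, and to its rotation. The two factors $\psi_v$ and $\psi^*_{N-jp-v}$ come from positions of equal depth, so their product is positive. Therefore
\begin{equation}\label{positivity}
\text{if the $x_v$ are all $\geq0$ or all $\leq 0$, and $\Lambda_j(x_v)=0$, then every $x_v=0$.}
\end{equation}

Give $h_{jp}$ weight $j$, and give the coefficients of $\zeta$ weight $0$. For $j\geq1$, take $R=1+st^j$ in \eqref{key} with $s$ a scalar. The part of weight $0$ that is linear in $s$ gives
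\begin{equation}\label{weight zero}
\Lambda_j(c_v+c_{v+jp})=2Q_j .
\end{equation}
The part of weight $1$ of \eqref{key} with $R=1$ gives
\begin{equation}\label{weight one}
f_1\Lambda_1(c_{v+p})+g_1\Lambda_1(c_v)-\frac{h_p}{h_0}\Lambda_1(c_vc_{v+p})=\Big(f_1+g_1-\frac{h_p}{h_0}\Big)Q_1 .
\end{equation}

Let $\chi=1$ if the letter of $\beta'$ in position $1$ is $\lV$, and $\chi=0$ otherwise. Define $\chi^*$ in the same way from position $n-1$. If the letter in position $1$ is $\lV$ then $f_1=-h_p/h_0$, and if it is $\lH$ then $f_1=0$. If it is $\lU$, then the denominator of $f_1$ is the determinant of the first block. That determinant does not vanish at $h_0=0$, where it becomes the Jacobi--Trudi determinant of the block with each row shortened by one box. So in all cases $h_0f_1$ takes the value $-\chi h_p$ at $h_0=0$, and likewise $h_0g_1$ takes the value $-\chi^*h_p$.

Multiply \eqref{weight one} by $h_0$, set $h_0=0$, and eliminate $Q_1$ using \eqref{weight zero}. The result is
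\[
\Lambda_1\big((1+\chi-\chi^*)\,c_v(1-c_{v+p})+(1-\chi+\chi^*)\,(1-c_v)c_{v+p}\big)=0 .
\]
If $\chi=\chi^*$, then \eqref{positivity} gives $c_v=c_{v+p}$ for all ordinary flat $v<N-p$, and we are done.

Otherwise we may assume $\chi=1$ and $\chi^*=0$, after rotating both shapes. Then \eqref{positivity} gives $c_v\le c_{v+p}$, so $c$ is weakly increasing on each ordinary residue class. Consequently $G(x)\equiv(c\cdot x)/k\pmod{z^N}$, where $c\cdot x$ is the part of $x$ supported on $\mathcal V$. Take $R=k/g$ in \eqref{key} and put $\theta=kf/g=\sum\theta_jt^j$. We get
\[
[z^N]\,\psi^*\,\big(c\cdot(\theta\psi)\big)=[z^N]\,\theta Q .
\]
Since $\theta_j$ has weight $j$, this says that $\Lambda_j(c_{v+jp})=Q_j$ whenever $\theta_j\ne0$. For such a $j\geq 1$, \eqref{weight zero} gives $\Lambda_j(c_{v+jp}-c_v)=0$, and so $c_{v+jp}=c_v$ throughout. Each ordinary class has $n$ positions. If $j\le n-1$, a weakly increasing sequence of length $n$ with period $j$ is constant.

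It therefore suffices to find $1\le j\le n-1$ with $\theta_j\neq0$. The letter of $\beta'$ in position $n-1$ is $\lD$ or $\lH$. If it is $\lD$, then $\theta_1=-h_0g_1$, which is nonzero because its leading term in $\eps$ is nonzero by Lemma~\ref{signs}(2). If it is $\lH$, then $f$ does not involve $h_{(n-1)p}$. The letter of $\beta'^*$ in position $n-1$ is $\lV$, so among $g_0,\ldots,g_{n-1}$ this variable occurs only in $g_{n-1}=-h_{(n-1)p}/h_0+\cdots$. Hence $\theta_{n-1}=2h_{(n-1)p}+\cdots\neq0$.
\end{proof}

\begin{prop}\label{period prop}
If $w$ is $p$-periodic and $w'\sim w$, then $w'$ is $p$-periodic.
\end{prop}

\begin{proof}
Fix $p$ and use induction on the number $N$ of diagonals. If $N=p$ then every shape is $p$-periodic. Let $N>p$. By Lemma~\ref{periodic}, the letters of $w$ repeat on each ordinary residue class, and a special position can carry $\lV$ only if $m=0$. So $\overline w$ is $p$-periodic, and hence so is $\widehat w$. By Lemma~\ref{descent} and induction, $\widehat{w'}$ is $p$-periodic. Now apply Lemma~\ref{m nonzero} or Lemma~\ref{m zero}.
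\end{proof}

\begin{thm}\label{main thm}
Let $\beta$ be a shape and let $\gamma=W\rightarrow O\rightarrow W$ be simple. If $w'\sim\beta\circ\gamma$, then $w'=\beta'\circ\gamma'$ for a shape $\beta'$ and a simple shape $\gamma'=W'\rightarrow O'\rightarrow W'$ with
\[
\beta'\sim\beta,\qquad \gamma'\sim\gamma,\qquad W'\sim W .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{period prop} and Lemma~\ref{periodic}, we have $w'=\beta'\circ\gamma'$ with the same $p$, $m$ and $n$. In particular $W'$ is empty if and only if $W$ is. Let $X$ and $X'$ belong to $\gamma$ and $\gamma'$. By Lemma~\ref{bloch}, $\rho_\beta(RX)=\rho_{\beta'}(RX')$, where $R$ is a series in $t$ with new indeterminates as coefficients. Put $Z=RX$ and $Y=X'/X$. The coefficients of $Z$ are algebraically independent over $K$, and
\[
\rho_\beta(Z)=\rho_{\beta'}(YZ).
\]
The coefficient $Y_j\in K$ has weight $jp$. Rescaling the $h_i$ according to weight, with $Z$ fixed, shows that for every $\nu$
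\[
\rho_\beta(Z)=\rho_{\beta'}\big(Y(\nu t)\,Z\big).
\]
At $\nu=0$ we get $\rho_\beta(Z)=Y_0\,\rho_{\beta'}(Z)$. Both reduced functions are monic in $Z_n$, so $Y_0=1$ and $\beta\sim\beta'$.

Differentiating at $\nu=0$ gives $Y_1\,\delta\rho_{\beta'}=0$, where $\delta$ is the derivation with $\delta h_j=h_{j-1}$ and $\delta h_0=0$. At $h_0=1$ this derivation is skewing by one box, so $\delta s_{\beta'}$ is nonzero and of lower degree than $s_{\beta'}$. If $\delta\rho_{\beta'}$ were zero, the irreducible polynomial $s_{\beta'}$ would divide $C_{\beta'}\,\delta s_{\beta'}$, which is impossible. Hence $Y_1=0$.

Thus $X_0'=X_0$ and $X_1'=X_1$. By Lemma~\ref{bloch}(1), this says that $W'\sim W$ and $\gamma'\sim\gamma$.
\end{proof}

The same induction supplies a large family of rigid shapes.

\begin{prop}\label{symmetric}
If $w=w^*$ and $w'\sim w$, then $w'=w$.
\end{prop}

\begin{proof}
Use induction on $N$, the case $N=1$ being trivial. The shape $\widehat w$ equals its rotation. So $\widehat{w'}=\widehat w$ by Lemma~\ref{descent} and induction, and hence $\overline{w'}=\overline w$. This plain shape equals its rotation, so $\tilde g=\tilde f$.

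Let $c$ and $c'$ record the letters $\lV$ of $w$ and $w'$, and put $x_v=c'_v-c_v$. Comparing the coefficients of $\eps^2$ in \eqref{grad eq} with $j=0$ gives
\[
\sum_{v\text{ flat}}x_v\,\tilde f_v\,\tilde f_{N-v}=0 .
\]
By Lemma~\ref{signs}(3), $x_v+x_{N-v}=0$ for all flat $v$. But $c_v=c_{N-v}$, so $x_v$ and $x_{N-v}$ cannot have opposite signs. Hence $x=0$ and $w'=w$.
\end{proof}

\begin{cor}\label{main cor}
\leavevmode
\begin{enumerate}
\item Let $\gamma$ be rigid, and let it be simple or the transpose of a simple shape. For any shape $\beta$, the shapes equivalent to $\beta\circ\gamma$ are exactly the $\beta'\circ\gamma$ and $\beta'\circ\gamma^*$ with $\beta'\sim\beta$.
\item Let $w=(\cdots(\gamma_1\circ\gamma_2)\circ\cdots)\circ\gamma_r$, where $\gamma_1$ is rigid and $\gamma_2,\ldots,\gamma_r$ are as in (1). Then the shapes equivalent to $w$ are exactly those obtained by rotating some of the factors. There are $2^\kappa$ of them, where $\kappa$ is the number of $i$ with $\gamma_i\ne\gamma_i^*$.
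\end{enumerate}
\end{cor}

\begin{proof}
By transposing we may assume in (1) that $\gamma$ is simple. The listed shapes are equivalent to $\beta\circ\gamma$ by Lemma~\ref{bloch}(1) and (2), and Theorem~\ref{main thm} shows that there are no others. By Lemma~\ref{periodic}, different pairs of factors give different shapes. Part (2) follows by induction on $r$.
\end{proof}

Partition shapes are rigid by \cite{vW}, ribbons with only trivial factorizations are rigid by \cite[Theorem 4.1]{BTvW}, and centrally symmetric shapes are rigid by Proposition~\ref{symmetric}. Since $W$ may be empty, these can be used as factors in any number and any order.

\section{Discussion}\label{sec discussion}

The results of \cite{RSvW, MvW, Y, OH} produce equalities from compositions. Theorem~\ref{main thm} goes the other way, recovering a composition from an equality. For ribbons with $W$ empty it follows from \cite{BTvW}, and the shapes of \cite{JL} have a single thick part, two boxes deep. Here $\beta$, $W$ and $O$ are arbitrary, and Corollary~\ref{main cor} determines equivalence classes of every size $2^\kappa$ among shapes of unbounded thickness.

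For instance, let $\beta$ be a rectangle with at least two rows and two columns, with its lower right box removed, as in \cite{Y}. Let $\gamma\neq\gamma^*$ be simple and rigid. Then the equivalence class of $\beta\circ\gamma$ consists of
\[
\beta\circ\gamma,\qquad \beta^*\circ\gamma,\qquad \beta\circ\gamma^*,\qquad \beta^*\circ\gamma^*,
\]
and nothing else.

Two things separate these results from the conjecture of McNamara and van Willigenburg. The first is the restriction on how $W$ is attached to $O$. We have not treated the types $W\rightarrow O\uparrow W$ and $W\uparrow O\rightarrow W$, or attachments along more than one edge. The example $\gamma=(4,4,2,2)/(2,1)$ of \cite{MvW, Y} has attachments of the latter kind. Simple compositions are convenient because $w\mapsto\widehat w$ preserves them, and because the two ends of the shape contribute with the same sign in Lemma~\ref{m nonzero}. It is natural to expect Proposition~\ref{period prop} to have an analogue for the other types.

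The second is rigidity. Theorem~\ref{main thm} starts from a shape that is known to be a composition, and for an inner factor that is not rigid it gives only necessary conditions. The conjecture also predicts that a shape with no nontrivial factorization is rigid. Proposition~\ref{symmetric} proves this for centrally symmetric shapes, but in general it remains open.

\end{document}
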